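\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\ga}{\gamma_D}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
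\newtheorem{example}[theorem]{Example}

\begin{document}

\title[An Index Theorem for Robin--Dirichlet Inequalities]
{An Index Theorem for Robin--Dirichlet Eigenvalue Inequalities and the
Hersch--Payne--Schiffer Bounds at All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\bbR^n$ be a bounded Lipschitz domain. We prove that the eigenvalues
of a local or nonlocal Robin Laplacian satisfy
$\lambda_{\Theta,j+m}\leq\lambda_{D,j}$ for all $j$, with a shift $m$ given by the
index of a Dirac-type form on $\dOm$. Friedlander's inequality is the case $m=1$.
It persists for all boundary operators $\Theta$ below the exterior
Dirichlet-to-Neumann map, and this threshold is sharp. On a simply connected planar
domain, every Robin coefficient with $\int_\dOm\theta\leq-2\pi m$ gives the shift
$m+1$. Consequently the Hersch--Payne--Schiffer bounds for Steklov eigenvalues hold,
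with their sharp constants, for the Helmholtz Dirichlet-to-Neumann map at every
frequency. In higher dimensions we bound all eigenvalues of this map, uniformly in
the frequency and with the optimal order of growth.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A classical problem in spectral theory asks how far the eigenvalues of the
Laplacian move down when the Dirichlet condition is relaxed. We study it on a
bounded Lipschitz domain $\Om\subset\bbR^n$, $n\geq2$, for the conditions
\begin{equation}\label{1.1}
\frac{\partial u}{\partial\nu}\bigg|_\dOm+\Theta(u|_\dOm)=0 .
\end{equation}
Here $\nu$ is the outer unit normal and
$\Theta\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$ is self-adjoint. Multiplication by a
real function $\theta$ gives the usual Robin condition, and $\Theta=0$ gives the
Neumann condition. The eigenvalues for \eqref{1.1}, for the Neumann condition, and
for the Dirichlet condition are written $\lambda_{\Theta,j}$, $\lambda_{N,j}$, and
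$\lambda_{D,j}$, $j\in\bbN$, in increasing order and with multiplicity.

We first recall what is known. P\'olya \cite{Po52} showed
$\lambda_{N,2}<\lambda_{D,1}$ in the plane. For convex domains, Payne \cite{Pa55}
($n=2$) and Levine and Weinberger \cite{LW86} obtained
\begin{equation}\label{1.2}
\lambda_{N,j+n}\leq\lambda_{D,j},\quad j\in\bbN .
\end{equation}
Without any condition on the shape of $\Om$, Friedlander \cite{Fr91} proved
\begin{equation}\label{1.3}
\lambda_{N,j+1}\leq\lambda_{D,j},\quad j\in\bbN,
\end{equation}
and Filonov \cite{Fi04} made this strict and removed the smoothness assumption.
It is conjectured that \eqref{1.2} needs no convexity \cite{BLP09}. Rohleder
\cite{Ro25}, \cite{Ro26} confirmed this for simply connected planar domains, and
Tang and Zhang \cite{TZ26} for $j=1$ on all planar Lipschitz domains. Larger shifts
at high energy or in high dimension are treated in \cite{SF10}, \cite{FG24},
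\cite{Fi26}.

For Robin conditions, Levine \cite{Le88} obtained analogs of \eqref{1.2} and
\eqref{1.3} on smooth domains under curvature hypotheses. On arbitrary Lipschitz
domains, Gesztesy and Mitrea \cite{GM09} proved
$\lambda_{\Theta,j+1}<\lambda_{D,j}$ provided that
\begin{equation}\label{1.4}
\big\langle e^{ix\cdot\eta},\Theta e^{ix\cdot\eta}\big\rangle_{1/2}\leq0,
\quad\eta\in\bbR^n .
\end{equation}
This covers $\Theta\leq0$, and local conditions with $\int_\dOm\theta\leq0$. By the
work of Safarov \cite{Sa08}, fewer vectors $\eta$ suffice; see
\cite[Remark 5.5]{GM09}. These results on general domains use plane waves as trial
functions. They give the shift $1$ however negative $\Theta$ may be, and they say
nothing if $\Theta$ is positive on plane waves.

The same limitation appears in terms of the Dirichlet-to-Neumann map for
$-\Delta-\lambda$. Let $\sigma_1(\lambda)\leq\sigma_2(\lambda)\leq\cdots$ be its
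eigenvalues. Then \eqref{1.3} amounts to
$\sigma_1(\lambda)<0$ for $\lambda>0$ (cf.\ \cite{Fr91}, \cite{AM12}). At
$\lambda=0$ one has the Steklov problem, where all eigenvalues are under control.
In particular, Hersch, Payne, and Schiffer \cite{HPS75} proved that
\begin{equation}\label{1.5}
\sigma_{m+1}(0)\,|\dOm|\leq2\pi m,\quad m\in\bbN,
\end{equation}
on simply connected planar domains, and Girouard and Polterovich \cite{GP10} showed
that each of these bounds is sharp. By monotonicity such bounds persist for
$0<\lambda<\lambda_{D,1}$. At each Dirichlet eigenvalue, however, a branch leaves
through $-\infty$ and returns from $+\infty$, so monotonicity gives no information
beyond $\lambda_{D,1}$.

We show that \eqref{1.3} and \eqref{1.5} are instances of one index inequality.
Let $\cD$ be a Dirac operator on $\bbC^s$-valued functions. The difference
$\|\nabla u\|^2-\|\cD u\|^2$ depends only on the boundary values of $u$, and so
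defines a form $\gb$ on $\dOm$. We introduce the index $\kappa(\Theta)$ of
$\gb+\Theta$ relative to the Hardy space of $\cD$. It involves no spectral
parameter. Our main result, Theorem \ref{t4.1}, states that
\begin{equation}\label{1.6}
\lambda_{\Theta,j+m}\leq\lambda_{D,j}\ \text{ for all }j\in\bbN,
\ \text{ whenever }\ \kappa(\Theta)>(m-1)s .
\end{equation}
Estimating the index yields the following consequences.

(I) The shift $1$ holds whenever $\Theta\leq\Lambda_{\rm ext}$, where
$\Lambda_{\rm ext}\geq0$ is the Dirichlet-to-Neumann map of the Laplacian in the
exterior of $\Om$. Thus $\Theta$ may be a nonnegative operator of order one. On a
ball the conclusion fails for $\Theta=t\Lambda_{\rm ext}$ with any $t>1$.

(II) If $\Om\subset\bbR^2$ is simply connected and $\theta$ is any real function,
possibly changing sign, then
\begin{equation}\label{1.7}
\int_\dOm\theta\,d\omega\leq-2\pi m
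\quad\text{implies}\quad
\lambda_{\theta,j+m+1}\leq\lambda_{D,j},\quad j\in\bbN .
\end{equation}
The condition $\int_\dOm\theta\leq0$ is therefore the first of a sequence of
thresholds. As a consequence,
\begin{equation}\label{1.8}
\sigma_{m+1}(\lambda)\,|\dOm|<2\pi m\quad\text{for all }m\in\bbN
\text{ and all }\lambda>0
\end{equation}
outside the Dirichlet spectrum. The constant is optimal for each $m$ and each
$\lambda$. With $q$ holes the bound becomes $2\pi(m+q)$, which for $\lambda=0$ is
due to Karpukhin \cite{Ka17}.

(III) On every bounded Lipschitz domain in $\bbR^n$,
\begin{equation}\label{1.9}
\sup_{\lambda>0}\sigma_m(\lambda)\leq C_\Om\,m^{1/(n-1)},\quad m\in\bbN,
\end{equation}
and the exponent is optimal. For smooth $\dOm$, the $\sigma_m(\lambda)$ are bounded
by eigenvalues of a Dirac-type operator on $\dOm$.

Several ingredients come from earlier work. First-order factorizations were brought
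into this problem by Rohleder \cite{Ro25}, through the Hodge decomposition; see also
\cite{FGM25}, \cite{TZ26}. The proof of \eqref{1.5} in \cite{HPS75} uses conjugate
harmonic functions, and our planar argument is related to it at $\lambda=0$. The
form $\gb$ is the boundary term in the spinorial Reilly formula \cite{HMZ01}. Hardy
spaces of Dirac operators and Fredholm pairs are standard tools \cite{Mi94},
\cite{BW93}, and a connection between the Cauchy transform and Dirichlet eigenvalues
appears in \cite{AKL92}. The step we add is to use as trial functions the solutions
of $\cD u=f$, where $f$ is a combination of Dirichlet eigenfunctions and the trace
of $u$ is restricted by $\gb+\Theta$. These functions do not solve the Helmholtz
equation, so the poles of the Dirichlet-to-Neumann map never enter.

We do not prove the conjecture that \eqref{1.2} holds on all domains. For $\Theta=0$
our index equals $s$, and \eqref{1.6} returns exactly \eqref{1.3}; see
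Remark \ref{r4.5}.

The paper is arranged as follows. Section \ref{s2} fixes the operators and records
two consequences of the min-max principle. Section \ref{s3} introduces the Dirac
operator, its Hardy spaces, and the index. Section \ref{s4} contains the proofs of
\eqref{1.6} and (I). Sections \ref{s5} and \ref{s6} are devoted to (II) and (III).

\section{Robin Laplacians and Dirichlet-to-Neumann Maps}\label{s2}

\begin{hypothesis}\label{h2.1}
The set $\Om\subset\bbR^n$, $n\geq2$, is open, bounded, and connected, with
Lipschitz boundary.
\end{hypothesis}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\Om)$, antilinear in the first slot. The same symbols are used for
vector-valued functions. Surface measure is denoted by $d\omega$, and
$\langle\cdot,\cdot\rangle_{1/2}$ is the pairing of $H^{1/2}(\dOm)$ with its
conjugate dual $H^{-1/2}(\dOm)$. The trace $\ga\colon H^1(\Om)\to H^{1/2}(\dOm)$ is
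bounded and onto, with kernel $H^1_0(\Om)$. Multiplication by a Lipschitz function is
bounded on $H^{1/2}(\dOm)$, with norm controlled by the Lipschitz norm. For these
facts see \cite[Ch.\ 3]{Mc00}.

\begin{hypothesis}\label{h2.2}
In addition to Hypothesis \ref{h2.1}, the operator
$\Theta\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$ is bounded and self-adjoint, and the
form
\begin{equation}\label{2.1}
a_\Theta(u,v)=(\nabla u,\nabla v)+\langle\ga u,\Theta\ga v\rangle_{1/2},
\quad u,v\in H^1(\Om),
\end{equation}
becomes $H^1(\Om)$-coercive after adding a multiple of $(u,v)$.
\end{hypothesis}

This holds for every nonnegative $\Theta$ and every compact $\Theta$, and for the
whole class treated in \cite[Lemma 4.4]{GM09}. By \cite[Lemma 5.3]{GM09},
multiplication by a real $\theta\in L^p(\dOm)$ is compact, with norm at most
$C\|\theta\|_{L^p}$, if $p=n-1$ and $n\geq3$, or $p>1$ and $n=2$. We then write
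$\theta$ in place of $\Theta$. The operator associated with $a_\Theta$ has compact
resolvent, and its eigenvalues are the numbers $\lambda_{\Theta,j}$. On
$\bbC^s$-valued functions, $\Theta$ and $a_\Theta$ act componentwise. It is
convenient to set
\begin{equation}\label{2.2}
\lambda_{D,0}:=0 .
\end{equation}
For $j\geq0$, let $E_j\subset H^1_0(\Om)$ be the span of the first $j$ Dirichlet
eigenfunctions.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.2}, and let $l,s\in\bbN$ and $\lambda\in\bbR$. If
$a_\Theta(u,u)\leq\lambda\|u\|^2$ on a subspace $U\subset H^1(\Om)^s$ with
$\dim U>(l-1)s$, then $\lambda_{\Theta,l}\leq\lambda$.
\end{lemma}
\begin{proof}
Some nonzero $u\in U$ has all $s$ components orthogonal to the first $l-1$
eigenfunctions of $a_\Theta$. For this $u$ one has
$a_\Theta(u,u)\geq\lambda_{\Theta,l}\|u\|^2$.
\end{proof}

Let $\lambda\in\bbR$ lie outside the Dirichlet spectrum. For $g\in H^{1/2}(\dOm)$
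let $u_g\in H^1(\Om)$ be the solution of $-\Delta u_g=\lambda u_g$ with trace $g$,
and put $\ell_\lambda(g)=\|\nabla u_g\|^2-\lambda\|u_g\|^2$. The numbers
\begin{equation}\label{2.3}
\sigma_m(\lambda)=\inf_{\substack{L\subset H^{1/2}(\dOm)\\ \dim L=m}}\;
\max_{0\neq g\in L}\frac{\ell_\lambda(g)}{\|g\|^2_{L^2(\dOm)}},\quad m\in\bbN,
\end{equation}
are the eigenvalues of the Dirichlet-to-Neumann map in $L^2(\dOm)$
(cf.\ \cite{AM12}). For small $|\lambda|$ one has
$|\ell_\lambda(g)-\ell_0(g)|\leq C|\lambda|\big(\ell_0(g)+\|g\|^2_{L^2(\dOm)}\big)$,
so each $\sigma_m$ is continuous at $\lambda=0$.

The next lemma is the familiar duality between Robin and Dirichlet-to-Neumann
eigenvalues.

\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.1}. Let $\beta\in\bbR$, $m\in\bbN$, and suppose that for
the constant coefficient $\theta=-\beta$ one has
$\lambda_{-\beta,j+m}\leq\lambda_{D,j}$ for all $j\geq0$. Then
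$\sigma_m(\lambda)<\beta$ for every $\lambda>0$ outside the Dirichlet spectrum.
\end{lemma}
\begin{proof}
Choose $j\geq0$ with $\lambda_{D,j}<\lambda<\lambda_{D,j+1}$. The form
$Q(u)=a_{-\beta}(u,u)-\lambda\|u\|^2$ is negative definite on a subspace $L$ of
dimension $j+m$. Write $u\in L$ as $u=u_0+u_g$, with $g=\ga u$ and
$u_0\in H^1_0(\Om)$. Then
\[
Q(u)=Q(u_0)+\ell_\lambda(g)-\beta\|g\|^2_{L^2(\dOm)} .
\]
The condition $u_0\perp E_j$ defines a subspace of $L$ of dimension at least $m$, on
which $Q(u_0)\geq0$. For nonzero $u$ in this subspace,
$\ell_\lambda(g)<\beta\|g\|^2_{L^2(\dOm)}$. In particular $u\mapsto g$ is injective
there, and \eqref{2.3} applies.
\end{proof}

\section{Dirac Operators and Hardy Spaces on Lipschitz Domains}\label{s3}

Fix $s\in\bbN$ and complex $s\times s$ matrices $\alpha_1,\dots,\alpha_n$ such that
$\alpha(\xi)=\sum_k\xi_k\alpha_k$ satisfies
\begin{equation}\label{3.1}
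\alpha(\xi)^*\alpha(\xi)=\alpha(\xi)\alpha(\xi)^*=|\xi|^2I,\quad\xi\in\bbR^n .
\end{equation}
Any $n$ anticommuting Hermitian involutions will do. For $n=2$ we always take $s=1$,
$\alpha_1=1$, $\alpha_2=i$. Set
\[
\cD=\sum_{k=1}^n\alpha_k\partial_k,\qquad
\wti\cD=\sum_{k=1}^n\alpha_k^*\partial_k,
\]
so that $\cD\wti\cD=\wti\cD\cD=\Delta$. Integration by parts and the density of
$C_0^\infty(\Om)$ in $H_0^1(\Om)$ give
\begin{equation}\label{3.2}
(\cD u,\varphi)=-(u,\wti\cD\varphi),\quad
(\cD u,\cD\varphi)=(\nabla u,\nabla\varphi),\quad
\|\wti\cD\varphi\|=\|\nabla\varphi\|
\end{equation}
for $u\in H^1(\Om)^s$ and $\varphi\in H^1_0(\Om)^s$. By the second identity,
\begin{equation}\label{3.3}
\gb(\ga u,\ga v):=(\nabla u,\nabla v)-(\cD u,\cD v),\quad u,v\in H^1(\Om)^s,
\end{equation}
is a well-defined bounded Hermitian form on $H^{1/2}(\dOm)^s$. We abbreviate
$\gb(g)=\gb(g,g)$.

Let $\Phi$ be the usual fundamental solution of $\Delta$. Then $\wti\cD\Phi$ is a
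constant multiple of
\begin{equation}\label{3.4}
K(x)=|x|^{-n}\alpha(x)^* .
\end{equation}
For $f\in L^2(\Om)^s$, extended by zero, define the Cauchy transform
$\cC f=(\wti\cD\Phi)*f$. The operator $\partial_k\cC$ is the Fourier multiplier
$\xi_k\alpha(\xi)^*/|\xi|^2$. Hence $\cC f\in H^1_{\rm loc}(\bbR^n)^s$, the map
$\cC\colon L^2(\Om)^s\to H^1(\Om)^s$ is bounded, and
\begin{equation}\label{3.5}
\cD\cC f=f,\qquad \int_{\bbR^n}|\nabla\cC f|^2\,d^nx=\|f\|^2,\qquad
\cC\cD\varphi=\varphi\ \text{ for }\varphi\in H^1_0(\Om)^s .
\end{equation}
Introduce
\begin{equation}\label{3.6}
\cM=\{p\in H^1(\Om)^s\,|\,\cD p=0\},\qquad
\cH_+=\ga\cM,\qquad \cH_-=\ga\cC L^2(\Om)^s .
\end{equation}
The elements of $\cM$ are harmonic. We identify $\bbC^s$ with the constant functions,
so $\bbC^s\subset\cH_+$.

\begin{lemma}\label{l3.1}
Assume Hypothesis \ref{h2.1}.

$(i)$ The formula $P_-\ga u=\ga\cC\cD u$ defines a bounded projection in
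$H^{1/2}(\dOm)^s$ with range $\cH_-$ and kernel $\cH_+$. The map
$\ga\colon\cM\to\cH_+$ is an isomorphism of Banach spaces.

$(ii)$ If $p\in\cM$ and $u\in H^1(\Om)^s$, then
$\gb(\ga u,\ga p)=(\nabla u,\nabla p)$.

$(iii)$ If $v=\cC f+c$ with $f\in L^2(\Om)^s$ and $c\in\bbC^s$, then
\begin{equation}\label{3.7}
\gb(\ga v)=-\int_{\bbR^n\setminus\Om}|\nabla v|^2\,d^nx .
\end{equation}
In particular, $\gb\leq0$ on $\cH_-+\bbC^s$.
\end{lemma}
\begin{proof}
By \eqref{3.5}, $P_-$ is well defined, idempotent, and has range $\cH_-$. It
annihilates $\cH_+$. Conversely, $u-\cC\cD u\in\cM$, so $P_-\ga u=0$ implies
$\ga u\in\cH_+$. Thus $\cH_+$ is closed. A harmonic function with zero trace
vanishes, so $\ga\colon\cM\to\cH_+$ is a bounded bijection. This proves $(i)$.
Part $(ii)$ is immediate from \eqref{3.3}. For $(iii)$, observe that
$\|\cD v\|^2=\|f\|^2=\int_{\bbR^n}|\nabla v|^2$.
\end{proof}

\begin{definition}\label{d3.2}
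A subspace $Y\subset H^{1/2}(\dOm)^s$ is {\it admissible} if
$P_-|_Y\colon Y\to\cH_-$ has finite-dimensional kernel and cokernel. Its index is
the index of this map, that is,
\begin{equation}\label{3.8}
\ind Y=\dim(Y\cap\cH_+)-\codim(Y+\cH_+).
\end{equation}
For $\Theta$ as in Hypothesis \ref{h2.2}, set
\begin{equation}\label{3.9}
\kappa(\Theta)=\sup\big\{\ind Y\,\big|\,Y\text{ admissible},\;
\gb(g)+\langle g,\Theta g\rangle_{1/2}\leq0\text{ for all }g\in Y\big\},
\end{equation}
with $\sup\emptyset=-\infty$.
\end{definition}

Enlarging an admissible space by $l$ dimensions raises its index by $l$. For example,
$\ind\cH_-=0$ and $\ind(\cH_-+\bbC^s)=s$.

\begin{lemma}\label{l3.3}
Assume Hypothesis \ref{h2.1}. Let $Y$ be admissible and let $F\subset L^2(\Om)^s$ be
a finite-dimensional subspace. Then
\begin{equation}\label{3.10}
\dim\big\{u\in H^1(\Om)^s\,\big|\,\ga u\in Y,\ \cD u\in F\big\}
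\geq\dim F+\ind Y .
\end{equation}
\end{lemma}
\begin{proof}
Let $X=\ga^{-1}(Y)$. By Lemma \ref{l3.1}\,$(i)$, the kernel $X\cap\cM$ of $\cD|_X$ is
isomorphic to $Y\cap\cH_+$. The map $\cD\colon H^1(\Om)^s\to L^2(\Om)^s$ is onto,
with kernel $\cM$, and $X$ contains $\ker\ga$. Therefore
\[
L^2(\Om)^s/\cD X\cong H^1(\Om)^s/(X+\cM)\cong H^{1/2}(\dOm)^s/(Y+\cH_+).
\]
It follows that $\dim(F\cap\cD X)\geq\dim F-\codim(Y+\cH_+)$. Adding the dimension
of the kernel gives \eqref{3.10}.
\end{proof}

\section{Eigenvalue Inequalities}\label{s4}

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.2}, and let $m\in\bbN$ satisfy $\kappa(\Theta)>(m-1)s$.
Then
\begin{equation}\label{4.1}
\lambda_{\Theta,j+m}\leq\lambda_{D,j},\quad j=0,1,2,\dots .
\end{equation}
\end{theorem}
\begin{proof}
Choose $Y$ as in \eqref{3.9} with $\ind Y>(m-1)s$. Fix $j\geq0$ and let
\[
U=\big\{u\in H^1(\Om)^s\,\big|\,\ga u\in Y,\ \cD u\in(E_j)^s\big\}.
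\]
By Lemma \ref{l3.3}, $\dim U>(j+m-1)s$. Let $u\in U$ and $f=\cD u$. The components
of $f$ lie in $E_j$, so $f\in H^1_0(\Om)^s$ and
$\|\nabla f\|^2\leq\lambda_{D,j}\|f\|^2$. From \eqref{3.2},
\[
\|f\|^2=(\cD u,f)=-(u,\wti\cD f)\leq\|u\|\,\|\nabla f\|
\leq\lambda_{D,j}^{1/2}\|u\|\,\|f\| .
\]
Hence $\|\cD u\|^2\leq\lambda_{D,j}\|u\|^2$. Since $\ga u\in Y$,
\begin{equation}\label{4.2}
a_\Theta(u,u)=\|\cD u\|^2+\gb(\ga u)+\langle\ga u,\Theta\ga u\rangle_{1/2}
\leq\lambda_{D,j}\|u\|^2 .
\end{equation}
Now apply Lemma \ref{l2.3} with $l=j+m$.
\end{proof}

Together with Lemma \ref{l2.4} this gives bounds that do not depend on the frequency.

\begin{corollary}\label{c4.2}
Assume Hypothesis \ref{h2.1}. If $\beta\in\bbR$, $m\in\bbN$, and
$\kappa(-\beta)>(m-1)s$, then $\sigma_m(\lambda)<\beta$ for every $\lambda>0$ outside
the Dirichlet spectrum.
\end{corollary}

Our first application concerns nonnegative boundary operators. Define
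$\Lambda_{\rm ext}\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$ by its quadratic form,
\begin{equation}\label{4.3}
\langle g,\Lambda_{\rm ext}g\rangle_{1/2}
=\inf\bigg\{\int_{\bbR^n\setminus\Om}|\nabla v|^2\,d^nx\,\bigg|\,
v\in H^1_{\rm loc}(\bbR^n),\ \ga v=g\bigg\}.
\end{equation}
This is the exterior Dirichlet-to-Neumann map with the value at infinity left free.
It is bounded and nonnegative, and it annihilates constants.

\begin{theorem}\label{t4.3}
Assume Hypothesis \ref{h2.2}, and suppose that $\Theta\leq\Lambda_{\rm ext}$ in the
sense of quadratic forms. Then
\begin{equation}\label{4.4}
\lambda_{\Theta,j+1}\leq\lambda_{D,j},\quad j\in\bbN .
\end{equation}
\end{theorem}
\begin{proof}
Take $Y=\cH_-+\bbC^s$, which has index $s$. Each $g\in Y$ is the trace of some
$v=\cC f+c$. Applying \eqref{4.3} to the components of $v$ and using \eqref{3.7},
\[
\langle g,\Theta g\rangle_{1/2}\leq\int_{\bbR^n\setminus\Om}|\nabla v|^2\,d^nx
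=-\gb(g).
\]
Thus $\kappa(\Theta)\geq s$, and Theorem \ref{t4.1} applies with $m=1$.
\end{proof}

\begin{example}\label{e4.4}
Let $\Om$ be the unit ball and $\Theta=t\Lambda_{\rm ext}$, $t>0$. Then $\Theta$
vanishes on constants and equals $t(l+n-2)$ on spherical harmonics of degree
$l\geq1$. In particular, the inequality in \eqref{1.4} fails for every $\eta\neq0$.

The radial eigenvalues are the radial Neumann eigenvalues. The second of these is
$j_{n/2,1}^2$, which exceeds $\lambda_{D,1}=j_{n/2-1,1}^2$; here $j_{\mu,1}$ is the
first positive zero of $J_\mu$. The lowest nonradial eigenvalue has $l=1$ and is
strictly increasing in $t$. Let $\phi(r)$ be the first Dirichlet eigenfunction. Then
$\phi'\neq0$ on $(0,1]$ and $\phi''(1)+(n-1)\phi'(1)=0$. So for $t=1$ the lowest
nonradial eigenvalue is $\lambda_{D,1}$, with eigenfunctions $\partial_k\phi$.

Consequently, \eqref{4.4} with $j=1$ is an equality for $t=1$ and is false for every
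$t>1$.
\end{example}

\begin{remark}\label{r4.5}
If $\gb\leq0$ on $Y$, then $Y\cap\cH_+\subset\bbC^s$ by Lemma \ref{l3.1}\,$(ii)$.
Hence $\kappa(0)=s$. For the Neumann problem, Theorem \ref{t4.1} therefore gives a
proof of \eqref{1.3} without plane waves, but no larger shift.
\end{remark}

\section{The Index in Two Dimensions}\label{s5}

In this section $n=2$. Then $s=1$, $\cD=\partial_1+i\partial_2$, and $\cM$ consists of
the holomorphic functions in $H^1(\Om)$. The boundary is a disjoint union of Lipschitz
Jordan curves $\Gamma_0,\dots,\Gamma_q$, with $\Gamma_0$ the outer one. We orient them
so that $\Om$ lies to the left. A prime denotes differentiation with respect to arc
length.

\begin{lemma}\label{l5.1}
Let $w\colon\dOm\to\bbC$ be Lipschitz with $|w|=1$. Then
\begin{equation}\label{5.1}
\gb(wg)=\gb(g)+\int_\dOm(-i\ol ww')\,|g|^2\,d\omega,\quad g\in H^{1/2}(\dOm).
\end{equation}
\end{lemma}
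\begin{proof}
For $u\in H^1(\Om)$ and $v\in C^\infty(\bbR^2)$, Green's formula gives
\[
\gb(\ga u,\ga v)
=-i\int_\Om(\partial_1\ol u\,\partial_2v-\partial_2\ol u\,\partial_1v)\,d^2x
=-i\int_\dOm\ol u\,v'\,d\omega .
\]
Take $u$ with Lipschitz trace $g$, conjugate, and integrate by parts along the closed
curves $\Gamma_k$. This yields
\[
\gb(h,g)=-i\int_\dOm\ol h\,g'\,d\omega
\]
for $h=\ga v$, and then for all $h\in H^{1/2}(\dOm)$ by density. For Lipschitz $g$,
\eqref{5.1} now follows from the product rule. Both sides of \eqref{5.1} are
continuous on $H^{1/2}(\dOm)$, where Lipschitz functions are dense.
\end{proof}

The following is the classical index formula for Toeplitz operators. We include a
proof in the present setting.

\begin{lemma}\label{l5.2}
Let $w\colon\dOm\to\bbC\setminus\{0\}$ be Lipschitz, with winding number $m_k$ along
$\Gamma_k$. Then $w\cH_-$ is admissible, with index $M=m_0+\dots+m_q$.
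\end{lemma}
\begin{proof}
Put $P_+=I-P_-$ and $T_w=P_-w|_{\cH_-}$. We must show that $T_w$ is Fredholm of
index $M$. Let $W$ be a Lipschitz extension of $w$ to $\bbR^2$. For $p\in\cM$,
\[
P_-(w\,\ga p)=\ga\cC\big((\cD W)p\big).
\]
Since $\cM$ embeds compactly in $L^2(\Om)$, the operator $P_-wP_+$ is compact. The
same holds with $1/w$ in place of $w$. Hence $T_wT_{1/w}$ and $T_{1/w}T_w$ are compact
perturbations of the identity, and $T_w$ is Fredholm.

Choose $z_0\in\Om$ and, for $1\leq k\leq q$, a point $z_k$ enclosed by $\Gamma_k$.
The function
\[
r(z)=(z-z_0)^M\prod_{k=1}^q(z-z_k)^{-m_k}
\]
has the same winding numbers as $w$. So $w=re^\psi$ with $\psi$ Lipschitz on $\dOm$.
The Fredholm operators $T_{re^{t\psi}}$, $0\leq t\leq1$, depend continuously on $t$ in
norm. We may therefore assume $w=r$.

Multiplying the spaces in \eqref{3.8} by $r^{-1}$ shows that $\ind(r\cH_-)$ is the
index of $P_+\colon r^{-1}\cH_+\to\cH_+$. Multiplication by $z-z_k$ maps $\cM$ onto
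itself for $k\geq1$, so $r^{-1}\cH_+=(z-z_0)^{-M}\cH_+$. Moreover, for $l\geq0$,
$(z-z_0)^l\cM$ has codimension $l$ in $\cM$. Thus $r^{-1}\cH_+$ contains $\cH_+$ with
codimension $M$ if $M\geq0$, and has codimension $-M$ in $\cH_+$ if $M<0$. In both
cases the index is $M$.
\end{proof}

\begin{theorem}\label{t5.3}
Assume Hypothesis \ref{h2.1} with $n=2$, and let $\theta\in L^p(\dOm)$, $p>1$, be
real-valued. Set
\begin{equation}\label{5.2}
m_k=\bigg\lfloor-\frac1{2\pi}\int_{\Gamma_k}\theta\,d\omega\bigg\rfloor,\qquad
M=m_0+\dots+m_q,
\end{equation}
and suppose that $M\geq0$. Then
\begin{equation}\label{5.3}
\lambda_{\theta,j+M+1}\leq\lambda_{D,j},\quad j=0,1,2,\dots .
\end{equation}
\end{theorem}
\begin{proof}
First let $\theta$ be bounded. Define $c_k\geq0$ by
$\int_{\Gamma_k}(-\theta-c_k)\,d\omega=2\pi m_k$. On $\Gamma_k$ let $w$ be the
exponential of $i$ times a primitive of $-\theta-c_k$. Then $w$ is single-valued,
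Lipschitz, and unimodular. It has winding number $m_k$ along $\Gamma_k$, and
$-i\ol ww'=-\theta-c_k$ there.

By Lemma \ref{l5.2}, the space $Y=w(\cH_-+\bbC)$ is admissible with index $M+1$. For
$g\in\cH_-+\bbC$, Lemmas \ref{l5.1} and \ref{l3.1}\,$(iii)$ give
\[
\gb(wg)+\int_\dOm\theta\,|wg|^2\,d\omega
=\gb(g)-\sum_{k=0}^qc_k\int_{\Gamma_k}|g|^2\,d\omega\leq0 .
\]
Hence $\kappa(\theta)\geq M+1$, and \eqref{5.3} follows from Theorem \ref{t4.1}.

A general $\theta$ is the $L^p$-limit of bounded real functions with the same
integrals over each $\Gamma_k$. The corresponding forms converge in norm on
$H^1(\Om)$, so each eigenvalue converges by the min-max principle.
\end{proof}

For $q=0$ this proves \eqref{1.7}.

\begin{corollary}\label{c5.4}
Assume Hypothesis \ref{h2.1} with $n=2$, and let $\dOm$ have $q+1$ components. Then
for every $\lambda>0$ outside the Dirichlet spectrum,
\begin{equation}\label{5.4}
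\sigma_{m+1}(\lambda)\,|\dOm|<2\pi(m+q),\quad m\in\bbN .
\end{equation}
For each fixed $\lambda>0$ and $m\in\bbN$, the supremum of the left-hand side over
simply connected Lipschitz domains is $2\pi m$.
\end{corollary}
\begin{proof}
Let $\beta=2\pi(m+q)/|\dOm|$ and $\theta=-\beta$. Then
\[
M=\sum_{k=0}^q\bigg\lfloor\frac{\beta|\Gamma_k|}{2\pi}\bigg\rfloor>(m+q)-(q+1),
\]
so $M\geq m$. Theorem \ref{t5.3} and Lemma \ref{l2.4} give \eqref{5.4}.

By \cite{GP10}, for every $\varepsilon>0$ there is a simply connected Lipschitz domain
$\Om$ with $\sigma_{m+1}(0)|\dOm|>2\pi m-\varepsilon$. For the dilate $t\Om$ at energy
$\lambda$, the left-hand side of \eqref{5.4} equals
$\sigma_{m+1}(t^2\lambda)|\dOm|$, computed on $\Om$. This tends to
$\sigma_{m+1}(0)|\dOm|$ as $t\downarrow0$.
\end{proof}

\begin{remark}\label{r5.5}
The same domains show that, for $q=0$ and $m\geq1$, the number $2\pi m$ in \eqref{1.7}
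cannot be lowered if the conclusion is to hold for all $j\geq0$, even for constant
$\theta$. We make no claim of optimality for an individual $j\geq1$. For instance, if
$q=0$ and $\theta\leq0$, then \cite{Ro25} gives the shift $2$ for $j\geq1$.
Theorem \ref{t5.3} exceeds that shift as soon as $\int_\dOm\theta\leq-4\pi$.
\end{remark}

\section{The Index in Higher Dimensions}\label{s6}

We return to arbitrary $n\geq2$ and begin with a $C^\infty$ boundary. By \eqref{3.1},
$\alpha_k^*\alpha_l=-\alpha_l^*\alpha_k$ for $k\neq l$. Integration by parts in
\eqref{3.3} then shows that $\gb(g,h)=(g,Bh)_{L^2(\dOm)}$ for smooth $g,h$, where
\begin{equation}\label{6.1}
B=-\sum_{k<l}\alpha_k^*\alpha_l\,(\nu_k\partial_l-\nu_l\partial_k).
\end{equation}
This is a symmetric first-order differential operator on $\dOm$. Its principal symbol
at a tangential covector $\xi$ is $-i\alpha(\nu)^*\alpha(\xi)$, whose square is
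$|\xi|^2I$. So $B$ is elliptic. It has an orthonormal basis of smooth eigenfunctions
in $L^2(\dOm)^s$, and the domain of $|B|^{1/2}$ is $H^{1/2}(\dOm)^s$
(cf.\ \cite[Ch.\ III]{LM89}). Let $0<b_1\leq b_2\leq\cdots$ be its positive
eigenvalues.

\begin{theorem}\label{t6.1}
Assume Hypothesis \ref{h2.1}, with $\dOm$ of class $C^\infty$. Then
\begin{equation}\label{6.2}
\kappa(-\beta)\geq s+\#\{l\in\bbN\,|\,b_l\leq\beta\},\quad\beta\geq0 .
\end{equation}
Consequently, $\sigma_{m+1}(\lambda)<b_{(m-1)s+1}$ for all $m\in\bbN$ and all
$\lambda>0$ outside the Dirichlet spectrum.
\end{theorem}
\begin{proof}
Let $Y_\beta$ be the closed span in $H^{1/2}(\dOm)^s$ of the eigenfunctions of $B$ with
eigenvalues at most $\beta$. Then $\gb(g)\leq\beta\|g\|^2_{L^2(\dOm)}$ on $Y_\beta$. To
obtain \eqref{6.2} it suffices to show that $Y_0$ is admissible with index $s$.

Constants lie in the kernel of $B$. Together with Lemma \ref{l3.1}\,$(ii)$ this gives
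$Y_0\cap\cH_+=\bbC^s$. Let $Y^+$ be the closed span of the eigenfunctions with positive
eigenvalues, and let $\Pi$ be the projection onto $Y^+$ along $Y_0$. The form $\gb$
defines an equivalent Hilbert norm on $Y^+$. For $p\in\cM$,
\[
\gb(\Pi\ga p)\geq\gb(\ga p)=\|\nabla p\|^2 .
\]
As $\Pi$ annihilates constants, Poincar\'e's inequality shows that $\Pi\cH_+$ is
closed. Suppose that $g\in Y^+$ is $\gb$-orthogonal to $\Pi\cH_+$. Then $g$ is
$\gb$-orthogonal to $\cH_+$. Writing $g=g_++g_-$ with $g_\pm\in\cH_\pm$, we find
\[
0\geq\gb(g_-)=\gb(g)+\gb(g_+)\geq\gb(g),
\]
so $g=0$. Thus $\Pi\cH_+=Y^+$, that is, $Y_0+\cH_+=H^{1/2}(\dOm)^s$.

The last assertion follows from Corollary \ref{c4.2} with $\beta=b_{(m-1)s+1}$.
\end{proof}

On a Lipschitz boundary we estimate the index by means of trial functions in $\cM$.

\begin{lemma}\label{l6.2}
Assume Hypothesis \ref{h2.1} and let $\beta>0$. Let $P\subset\cM$ be a
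finite-dimensional space of functions that are smooth near $\ol\Om$. Suppose that $P$
contains no nonzero constant and that
\begin{equation}\label{6.3}
\int_\dOm|\nabla p|^2\,d\omega\leq\beta\,\|\nabla p\|^2,\quad p\in P .
\end{equation}
Then $\kappa(-\beta)\geq s+\dim P$.
\end{lemma}
\begin{proof}
The space $Y=\cH_-+\bbC^s+\ga P$ has index $s+\dim P$. Let $g=h+\ga p_1\in Y$, with
$h\in\cH_-+\bbC^s$ and $p_1\in P$. Since $\gb$ is positive definite on $\ga P$, there is
$p\in P$ such that $g-\ga p$ is $\gb$-orthogonal to $\ga P$. From
$h=(g-\ga p)+\ga(p-p_1)$ we get $\gb(g-\ga p)\leq\gb(h)\leq0$. Hence
\[
\gb(g)\leq\gb(\ga p)=\|\nabla p\|^2 .
\]
On the other hand, by Lemma \ref{l3.1}\,$(ii)$, Green's formula, and \eqref{6.3},
\[
\|\nabla p\|^2=\gb(g,\ga p)
=\int_\dOm\ol g\cdot\frac{\partial p}{\partial\nu}\,d\omega
\leq\beta^{1/2}\,\|g\|_{L^2(\dOm)}\,\|\nabla p\| .
\]
Therefore $\gb(g)\leq\beta\|g\|^2_{L^2(\dOm)}$ on $Y$.
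\end{proof}

\begin{theorem}\label{t6.3}
Assume Hypothesis \ref{h2.1}. There is a constant $C_\Om>0$ with the following
property. For all $m\in\bbN$, with $\beta_m=C_\Om m^{1/(n-1)}$,
\begin{equation}\label{6.4}
\lambda_{\Theta,j+m}\leq\lambda_{D,j},\quad j\geq0,
\end{equation}
whenever $\Theta\leq-\beta_m$ satisfies Hypothesis \ref{h2.2}. Moreover,
$\sigma_m(\lambda)<\beta_m$ for every $\lambda>0$ outside the Dirichlet spectrum.
\end{theorem}
\begin{proof}
Below, $c$ and $C$ are positive constants depending only on $\Om$. Choose orthonormal
coordinates $(x',x_n)$, centered at a boundary point, in which $\Om$ is locally the
region above the graph of a Lipschitz function $\varphi$. There are $r,\delta_0>0$ and
$c_0\in(0,1)$ such that, for $|x'|\leq r$ and $0<\delta\leq\delta_0$, the ball of radius
$c_0\delta$ about $(x',\varphi(x')+\delta)$ lies in $\Om$, while the ball of the same
radius about $(x',\varphi(x')-\delta)$ is disjoint from $\Om$.

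Let $A\geq4$, to be fixed below in terms of $n$. Put
\[
I=\{\iota\in\bbZ^{n-1}\,|\,A\delta|\iota|\leq r\},\qquad
y_\iota^\pm=\big(A\delta\iota,\varphi(A\delta\iota)\pm\delta\big).
\]
The kernel \eqref{3.4} satisfies $\cD K=0$ away from the origin. Computing its radial
and tangential derivatives gives
\[
|\nabla K(x)v|^2=n(n-1)|x|^{-2n}|v|^2,\quad v\in\bbC^s .
\]
Let $P\subset\cM$ consist of the functions
\[
p(x)=\frac{\delta^n}{\sqrt{n(n-1)}}\sum_{\iota\in I}K(x-y^-_\iota)\,v_\iota,
\qquad v_\iota\in\bbC^s .
\]
The gradient of the $\iota$th term has norm $w_\iota(x)|v_\iota|$, where
$w_\iota(x)=(\delta/|x-y_\iota^-|)^n$.

For $x\in\ol\Om$ we have $|x-y^-_\iota|\geq\max\{c_0\delta,|x'-A\delta\iota|\}$. Since
$\sum_{0\neq\iota\in\bbZ^{n-1}}|\iota|^{-n}<\infty$, it follows that
$\sum_\iota w_\iota\leq C$ on $\ol\Om$. Any ball of radius $t$ meets $\dOm$ in measure at
most $Ct^{n-1}$, so a dyadic decomposition gives
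$\int_\dOm w_\iota\,d\omega\leq C\delta^{n-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{6.5}
\int_\dOm|\nabla p|^2\,d\omega
\leq\int_\dOm\Big(\sum_\iota w_\iota\Big)\Big(\sum_\iota w_\iota|v_\iota|^2\Big)d\omega
\leq C\delta^{n-1}\sum_\iota|v_\iota|^2 .
\end{equation}

The balls of radius $c_0\delta$ about the points $y_\iota^+$ are disjoint and lie in
$\Om$. On the $\iota$th ball, $|x-y_\iota^-|\leq3\delta$, while
$|x-y_\mu^-|\geq A\delta|\iota-\mu|/2$ for $\mu\neq\iota$. Hence on that ball
\[
|\nabla p(x)|\geq3^{-n}|v_\iota|-(2/A)^n\sum_{\mu\neq\iota}|\iota-\mu|^{-n}|v_\mu| .
\]
Fix $A$ so large that
$(2/A)^n\sum_{0\neq\iota\in\bbZ^{n-1}}|\iota|^{-n}\leq3^{-n}/2$. By Young's inequality on
$\bbZ^{n-1}$, the $\ell^2$-norm in $\iota$ of the second term is then at most half that
of the first. Integrating over the balls, we obtain
\begin{equation}\label{6.6}
\|\nabla p\|^2\geq c\,\delta^n\sum_\iota|v_\iota|^2 .
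\end{equation}

Thus $P$ contains no nonzero constant, $\dim P=s\,\#I$, and \eqref{6.3} holds with
$\beta=C/\delta$. Also $\#I\geq c\,\delta^{1-n}$. Given $m$, choose
$\delta=c'm^{-1/(n-1)}$, with $c'\leq\delta_0$ small and independent of $m$, so that
$\#I\geq m$. Lemma \ref{l6.2} gives $\kappa(-\beta_m)>ms$ with $C_\Om=C/c'$. Since
$\kappa$ is nonincreasing in $\Theta$, Theorem \ref{t4.1} and Corollary \ref{c4.2}
complete the proof.
\end{proof}

\begin{remark}\label{r6.4}
The exponent $1/(n-1)$ cannot be lowered. Indeed,
$\ell_0(g)+\|g\|^2_{L^2(\dOm)}$ is equivalent to $\|g\|^2_{H^{1/2}(\dOm)}$, so the
Steklov eigenvalues $\sigma_m(0)$ are of order $m^{1/(n-1)}$, and
$\sigma_m(\lambda)\to\sigma_m(0)$ as $\lambda\downarrow0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKL92} J.~M.~Anderson, D.~Khavinson, and V.~Lomonosov, {\it Spectral
properties of some integral operators arising in potential theory}, Quart. J. Math.
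Oxford (2) {\bf 43}, 387--407 (1992).

\bibitem{AM12} W.~Arendt and R.~Mazzeo, {\it Friedlander's eigenvalue inequalities and
the Dirichlet-to-Neumann semigroup}, Commun. Pure Appl. Anal. {\bf 11}, 2201--2212
(2012).

\bibitem{BLP09} R.~Benguria, M.~Levitin, and L.~Parnovski, {\it Fourier transform, null
variety, and Laplacian's eigenvalues}, J. Funct. Anal. {\bf 257}, 2088--2123 (2009).

\bibitem{BW93} B.~Boo{\ss}-Bavnbek and K.~P.~Wojciechowski, {\it Elliptic Boundary
Problems for Dirac Operators}, Birkh\"auser, Boston, 1993.

\bibitem{Fi04} N.~Filonov, {\it On an inequality between Dirichlet and Neumann
eigenvalues for the Laplace operator}, St. Petersburg Math. J. {\bf 16}, 413--416
(2005).

\bibitem{Fi26} N.~Filonov, {\it Inequalities between Dirichlet and Neumann eigenvalues
in large dimensions}, arXiv:2606.30120.

\bibitem{FG24} P.~Freitas and M.~Gama, {\it On the (growing) gap between Dirichlet and
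Neumann eigenvalues}, arXiv:2405.18079.

\bibitem{Fr91} L.~Friedlander, {\it Some inequalities between Dirichlet and Neumann
eigenvalues}, Arch. Rational Mech. Anal. {\bf 116}, 153--160 (1991).

\bibitem{FGM25} M.~Fries, M.~Goffeng, and G.~Miranda, {\it Friedlander's inequality and
the de Rham complex}, arXiv:2412.03369v4.

\bibitem{GM09} F.~Gesztesy and M.~Mitrea, {\it Nonlocal Robin Laplacians and some remarks
on a paper by Filonov on eigenvalue inequalities}, J. Diff. Eq. {\bf 247}, 2871--2896
(2009).

\bibitem{GP10} A.~Girouard and I.~Polterovich, {\it On the Hersch--Payne--Schiffer
inequalities for Steklov eigenvalues}, Funct. Anal. Appl. {\bf 44}, 106--117 (2010).

\bibitem{HPS75} J.~Hersch, L.~E.~Payne, and M.~M.~Schiffer, {\it Some inequalities for
Stekloff eigenvalues}, Arch. Rational Mech. Anal. {\bf 57}, 99--114 (1975).

\bibitem{HMZ01} O.~Hijazi, S.~Montiel, and X.~Zhang, {\it Dirac operator on embedded
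hypersurfaces}, Math. Res. Lett. {\bf 8}, 195--208 (2001).

\bibitem{Ka17} M.~Karpukhin, {\it Bounds between Laplace and Steklov eigenvalues on
nonnegatively curved manifolds}, Electron. Res. Announc. Math. Sci. {\bf 24}, 100--109
(2017).

\bibitem{LM89} H.~B.~Lawson and M.-L.~Michelsohn, {\it Spin Geometry}, Princeton
University Press, Princeton, 1989.

\bibitem{Le88} H.~A.~Levine, {\it Some remarks on inequalities between Dirichlet and
Neumann eigenvalues}, in {\it Maximum Principles and Eigenvalue Problems in Partial
Differential Equations}, Pitman Res. Notes Math. Ser. {\bf 175}, Longman, 1988,
pp.\ 121--133.

\bibitem{LW86} H.~A.~Levine and H.~F.~Weinberger, {\it Inequalities between Dirichlet and
Neumann eigenvalues}, Arch. Rational Mech. Anal. {\bf 94}, 193--208 (1986).

\bibitem{Mc00} W.~McLean, {\it Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, Cambridge, 2000.

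\bibitem{Mi94} M.~Mitrea, {\it Clifford Wavelets, Singular Integrals, and Hardy Spaces},
Lecture Notes in Math. {\bf 1575}, Springer, Berlin, 1994.

\bibitem{Pa55} L.~E.~Payne, {\it Inequalities for eigenvalues of membranes and plates},
J. Rational Mech. Anal. {\bf 4}, 517--529 (1955).

\bibitem{Po52} G.~P\'olya, {\it Remarks on the foregoing paper}, J. Math. Phys.
{\bf 31}, 55--57 (1952).

\bibitem{Ro25} J.~Rohleder, {\it Inequalities between Neumann and Dirichlet Laplacian
eigenvalues on planar domains}, Math. Ann. {\bf 392}, 5553--5571 (2025).

\bibitem{Ro26} J.~Rohleder, {\it A strict Neumann--Dirichlet eigenvalue inequality on
planar domains}, arXiv:2611.31134.

\bibitem{Sa08} Yu.~Safarov, {\it On the comparison of the Dirichlet and Neumann counting
functions}, Amer. Math. Soc. Transl. Ser. 2 {\bf 225}, 191--204 (2008).

\bibitem{SF10} Yu.~G.~Safarov and N.~D.~Filonov, {\it Asymptotic estimates of the
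difference between the Dirichlet and Neumann counting functions}, Funct. Anal. Appl.
{\bf 44}, 286--294 (2010).

\bibitem{TZ26} Q.~Tang and H.~Zhang, {\it Neumann--Dirichlet eigenvalue comparison at the
first Dirichlet threshold in the plane}, arXiv:2609.05893.

\end{thebibliography}

\end{document}
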